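\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\A{\mathscr A}
\def\C{\mathscr C}
\def\F{\mathscr F}
\def\V{\mathscr V}
\def\W{\mathscr W}
\def\R{\mathbb R}

\begin{document}

\title[Symmetric Markov chains]{Symmetric Markov Chains with a Prescribed $Q$-Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a matrix of transition rates on a countable set, in detailed balance with a measure $m$. States may be instantaneous and rows need not sum to zero. We give a necessary and sufficient condition for $Q$ to be the derivative at zero of exactly one $m$-symmetric transition function and, for finite $m$, of exactly one honest $m$-symmetric transition function. When the stable rows are conservative we also give a necessary and sufficient condition for existence, for an arbitrary set of instantaneous states. The three criteria are expressed through one harmonic boundary. They rest on a description of the Dirichlet forms with matrix $Q$ as sums of the jump form of $Q$ and of a Markovian form which produces no jumps between states.
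\end{abstract}

\maketitle

\section{Introduction}
A transition function on a countable set $I$ is a semigroup of substochastic matrices $P(t)=(p_{ij}(t))$ with $p_{ij}(t)\to\delta_{ij}$ as $t\downarrow0$. It is honest if its rows sum to one, and $m$-symmetric if $m_ip_{ij}(t)=m_jp_{ji}(t)$. The entrywise derivative $Q=P'(0)$ always exists (see \cite{Chung}). In 1951 Kolmogorov \cite{Kol} showed that a diagonal entry can be $-\infty$, in which case the state is called instantaneous, and that a row with finite entries can have a negative sum even if $P$ is honest. The $Q$-matrix problem asks which matrices occur, and which of them determine $P$.

For conservative matrices without instantaneous states, uniqueness was settled in 1957 by Feller \cite{Fel} and Reuter \cite{Reu}. In 1974 Hou \cite{Hou} removed the conservativity assumption. In 1976 Williams \cite{Wil} characterized the matrices which occur when all states are instantaneous.

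The corresponding questions for symmetric transition functions have been studied since the late seventies; see Chapter 6 of Chen's book \cite{Chen} and the survey \cite{ZP}. For matrices without instantaneous states that theory decides, when $m$ is finite, whether the symmetric solution is unique and whether an honest one exists. For general $m$ it decides uniqueness among the solutions of the backward equations; see also \cite{HKLW}, and \cite{KLSS} for a boundary representation of such solutions. To our knowledge it has left open the uniqueness problem for all symmetric solutions and the uniqueness problem for honest reversible ones, as well as existence for a general set of instantaneous states. The difficulty is that a chain may jump from a state to an ideal point, or may glue an ideal point to a state. Neither behaviour is covered by the backward equations.

Here we solve both uniqueness problems, for arbitrary $Q$, and the existence problem when the stable rows are conservative. Let $J$ be the set of instantaneous states, and let $J_0\subseteq J$ consist of those whose off-diagonal rates have a finite sum. Let $c$ measure the defect of the stable rows. A solution can exist only if the square summable functions of finite jump energy are dense in $\ell^2(I,m)$; this is automatic if $J=\emptyset$. Under this condition we define in Subsection \ref{ss:bd} a boundary $\Delta$, and we prove the following (Theorems \ref{existence}, \ref{unique} and \ref{honest}).

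\smallskip
{\it There is exactly one symmetric solution if and only if $J$ and $\Delta$ are empty. For finite $m$, there is exactly one honest symmetric solution if and only if either $J=\emptyset$ and $|\Delta|=1$, or $c=0$ and $|\Delta|=|J_0|\le1$. For $c=0$, a symmetric solution exists if and only if the states in $J_0$ can be glued to points of $\Delta$ so that functions of finite energy still distinguish the states.}
\smallskip

The paper is organized as follows. In Section 2 we show that the form of a solution is the jump form of $Q$ plus a Markovian form, and we determine which Markovian forms occur. This decomposition, and its proof through approximating forms, are the counterpart for chains of the decomposition of Markovian extensions of elliptic operators given by Posilicano \cite{Pos}, which builds on Fukushima \cite{Fuk}. The set $\Delta$ is a variant of the Royden harmonic boundary of a network (see \cite{Soa}). Section 3 treats a chain on a half-line. Section 4 contains the existence theorem. Section 5 contains the uniqueness theorems and some examples.

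Two cases are not covered. We give no existence criterion for matrices having both instantaneous states and non-conservative stable rows, although the uniqueness theorems do apply to them. Honesty is discussed only for finite $m$.

\section{Preliminaries}
\subsection{Notations}
\begin{itemize}
\item $I$ is a countable set, $m:I\to(0,\infty)$, and $\ell^2$ is the real space $\ell^2(I,m)$, with norm $\|\cdot\|$. We call $m$ finite if $\sum_im_i<\infty$.
\item $\delta_i$ is the indicator of $\{i\}$. We adjoin to $I$ a point $o$, at which functions on $I$ are given the value $0$.
\item $\V_b$ is the set of bounded elements of a function space $\V$.
\item A {\it normal contraction} is a $1$-Lipschitz map $\varphi:\R\to\R$ with $\varphi(0)=0$. For open $O\subseteq\R$ we set $\varphi_O(t):=\int_0^t1_{\R\setminus O}$. It is locally constant on $O$, and $|\varphi_O(t)-t|\le|O|$.
\item A nonnegative symmetric bilinear form $B$ is {\it Markovian} if its domain is stable under normal contractions and $B(\varphi(u))\le B(u)$, where $B(u):=B(u,u)$. A {\it Dirichlet form} is a closed, densely defined Markovian form in $\ell^2$.
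\item A {\it Lipschitz algebra} is a space of bounded functions on $I$ which, together with $u_1,\dots,u_n$, contains $F(u_1,\dots,u_n)$ for every Lipschitz $F$ with $F(0)=0$. It is {\it separating} if it separates the points of $I\cup\{o\}$.
\end{itemize}
If $u\ge0$ and $\psi_1,\psi_2,\dots$ belong to a Lipschitz algebra and $x\in I$, then so do the functions
\begin{equation}\label{shrink}
u^{(n)}:=\Big(u-n\max_{k\le n}|\psi_k-\psi_k(x)|\Big)^+ .
\end{equation}
They agree with $u$ at $x$, and they decrease to $0$ at each point which some $\psi_k$ separates from $x$. In particular a separating Lipschitz algebra contained in $\ell^2$ is dense there.

We often use the following fact. In a Hilbert space of functions with continuous point evaluations, a bounded and pointwise convergent sequence has its limit in the space and converges to it weakly.

\subsection{Matrices and Dirichlet forms}
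We fix a matrix $Q=(q_{ij})$ such that, with $q_i:=-q_{ii}$,
\[
0\le q_{ij}<\infty,\quad m_iq_{ij}=m_jq_{ji}\quad(i\ne j),\qquad \sum_{j\ne i}q_{ij}\le q_i\le\infty .
\]
We set $b_{ij}:=m_iq_{ij}$ for $i\neq j$, $b_{ii}:=0$, and
\[
S:=\{i:q_i<\infty\},\qquad J:=I\setminus S,\qquad J_0:=\Big\{i\in J:\sum_jb_{ij}<\infty\Big\}.
\]
For $i\in S$ let $c_i:=m_iq_i-\sum_jb_{ij}\ge0$, and let $c(A):=\sum_{i\in A}c_i$ for $A\subseteq S$. Define
\[
D(u):=\frac12\sum_{i,j}b_{ij}(u(i)-u(j))^2,\qquad K(u):=\sum_{i\in S}c_iu(i)^2 .
\]
The space $\W:=\{u\in\ell^2:D(u)<\infty\}$ is a Hilbert space for $\|u\|_\W^2:=D(u)+\|u\|^2$. By dominated convergence, the Lipschitz operations above are continuous on $\W$.

Symmetric transition functions correspond bijectively to Dirichlet forms $(E,\F)$ in $\ell^2$. Here $\F$ is the set of those $u\in\ell^2$ for which the increasing limit
\begin{equation}\label{approx}
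E(u)=\lim_{t\downarrow0}\frac1t\Big[\frac12\sum_{i,j}m_ip_{ij}(t)(u(i)-u(j))^2+\sum_im_i\Big(1-\sum_jp_{ij}(t)\Big)u(i)^2\Big]
\end{equation}
is finite, and $\F_b$ is a core (see \cite{FOT}, Sections 1.3 and 1.4). By \eqref{approx}, $\F_b$ is a separating Lipschitz algebra. For finite $m$, honesty means that $1\in\F$ and $E(1)=0$. We call $(E,\F)$ a {\it solution} if its transition function satisfies $P'(0)=Q$.

\subsection{Jump rates of a Markovian form}
Let $B$ be a Markovian form such that the bounded functions in its domain form a separating Lipschitz algebra. For distinct $x,y\in I$, an {\it $(x,y)$-pair} consists of bounded $u,v\ge0$ in the domain with $uv=0$ and $u(x)=v(y)=1$. Set
\[
\beta_B(x,y):=\inf\{-B(u,v):\ (u,v)\text{ is an $(x,y)$-pair}\}.
\]
If $u,v\ge0$ and $uv=0$, then $B(u,v)\le0$, because $B(|u-v|)\le B(u-v)$. Hence $-B(u,v)$ decreases when $u$ and $v$ decrease. The pairs are directed downwards, so $\beta_{B+B'}=\beta_B+\beta_{B'}$ for forms with a common domain. Since $-D(u,v)=\sum_{i,j}b_{ij}u(i)v(j)$ for a pair, \eqref{shrink} gives $\beta_D(x,y)=b_{xy}$ on any such domain contained in $\W$.

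\begin{lemma}\label{rates}
If $E$ is the Dirichlet form of $P$, then $m_xp_{xy}'(0)=\beta_E(x,y)$ for $x\ne y$.
\end{lemma}
\begin{proof}
For any pair, $-E(u,v)=\lim_{t\downarrow0}t^{-1}\sum_{i,j}m_ip_{ij}(t)u(i)v(j)\ge m_xp'_{xy}(0)$.

For the converse let $r_{ij}(\lambda)$ be the Laplace transform of $p_{ij}$. The reproducing kernel of $E_\lambda:=E+\lambda\|\cdot\|^2$ is $r_{ij}(\lambda)/m_j$. Let $M$ be the inverse of its restriction to $\{x,y\}$. The minimum of $E_\lambda(f)$ under the constraint $(f(x),f(y))=a$ is then $a\cdot Ma$. Let $f$ be the minimizer for $a=(1,-1)$; by uniqueness, $|f|\le1$. Since $|f|$ satisfies the constraint for $(1,1)$,
\[
-4E(f^+,f^-)=E_\lambda(f)-E_\lambda(|f|)\le-4M_{xy}
=\frac{4m_xr_{xy}}{r_{xx}r_{yy}-r_{xy}r_{yx}} .
\]
As $\lambda\to\infty$ one has $\lambda r_{ij}\to\delta_{ij}$ and $\lambda^2r_{xy}\to p'_{xy}(0)$. So the right-hand side tends to $4m_xp'_{xy}(0)$.
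\end{proof}

\begin{theorem}\label{forms}
A closed, densely defined form $(E,\F)$ in $\ell^2$ is a solution if and only if the following conditions hold:
\begin{enumerate}
\item $\F\subseteq\W$ and $B:=E-D$ is Markovian;
\item $\beta_B=0$;
\item $\delta_i\in\F$ and $B(\delta_i)=c_i$ for $i\in S$, while $\delta_i\notin\F$ for $i\in J_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $E$ be a solution. Delete finitely many terms from the first sum in \eqref{approx}. What remains is nonnegative and decreases under normal contractions. Let $t\downarrow0$, and then let the deleted set increase to $I\times I$. This gives (1).

Conversely, (1) implies that $E$ is a Dirichlet form. By Lemma \ref{rates}, $m_xp'_{xy}(0)=b_{xy}+\beta_B(x,y)$. By \eqref{approx}, $-m_ip_{ii}'(0)$ equals $E(\delta_i)$ if $\delta_i\in\F$, and $\infty$ otherwise. Since $\delta_i\notin\W$ for $i\in J\setminus J_0$, conditions (2) and (3) say exactly that $P'(0)=Q$.
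\end{proof}

From now on $B$ stands for $E-D$. For distinct $x,y\in S$ the least pair is $(\delta_x,\delta_y)$, so that $\beta_B(x,y)=-B(\delta_x,\delta_y)$.

\begin{lemma}\label{closure}
Let $(E^0,\F^0)$ be a closed form satisfying {\rm(1)}. Let $G$ be a Markovian form on a separating Lipschitz algebra $\C\subseteq\F^0$, lower semicontinuous for the norm of $\F^0$. Then $E^0+G$ is closable on $\C$. Its closure satisfies {\rm(1)} and has its domain in $\F^0$. If {\rm(2)} holds on $\C$, it holds for the closure.
\end{lemma}
\begin{proof}
Let $u_n$ be Cauchy for $E^0+G$ with $\|u_n\|\to0$. Then $u_n\to0$ in $\F^0$, and $G(u_n)\le\liminf_kG(u_n-u_k)\to0$. So the form has a closure $(E,\F)$, and $\F\subseteq\F^0$. If $\C\ni u_n\to u$ in $\F$ and $\varphi$ is a normal contraction, then $\varphi(u_n)\to\varphi(u)$ weakly in $\F$. Since $B$ is bounded and nonnegative on $\F$, one gets $B(\varphi(u))\le\liminf B(\varphi(u_n))\le B(u)$. Finally, enlarging the domain cannot increase $\beta_B$.
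\end{proof}

The next lemma is an analytic version of the one-point extension (compare \cite{CF}, Chapter 7).

\begin{lemma}\label{darn}
Let $m$ be finite and let $(E,\F)$ be a solution with $1\notin\F$. Then $\hat E(u+a):=E(u)$, for $u\in\F$ and $a\in\R$, defines an honest solution on $\F+\R$.
\end{lemma}
\begin{proof}
The functional $u+a\mapsto a$ is bounded for $\hat E+\|\cdot\|^2$. Otherwise there would be $u_n\to1$ in $\ell^2$ with $E(u_n)\to0$, and $1$ would lie in $\F$. Hence $\hat E$ is closed. Condition (1) holds because $t\mapsto\varphi(t+a)-\varphi(a)$ is a normal contraction whenever $\varphi$ is, and (2) is inherited. Suppose that $\delta_i=u+a$ with $a\ne0$, and take $v\in\F$ with $v(i)=1$. Then $(|u/a|+|v|)\wedge1=1$ lies in $\F$, which is false. So (3) is inherited too.
\end{proof}

\subsection{The boundary}\label{ss:bd}
Let $\A:=\W_b$. By Theorem \ref{forms} there is no solution unless $\A$ is separating, that is, unless $\W$ is dense in $\ell^2$.

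\medskip
\noindent{\bf Convention.} In the rest of the paper $\A$ is separating.
\medskip

Embed $I\cup\{o\}$ in $\R^{\A}$ by evaluation, and let $X$ be its closure. Then $X$ is compact. Each $u\in\A$ extends continuously to $X$, compatibly with the Lipschitz operations. The states in $S\cup J_0$ are isolated in $X$, because their indicators lie in $\A$. If $m$ is finite, then $1\in\A$ and $o$ is isolated too.

Let $\W_0$ be the closure, for the squared norm $\|\cdot\|_\W^2+K$, of the functions with finite support in $S$. It is stable under normal contractions. Let $\A_0:=(\W_0)_b$ and
\[
Z:=\{\xi\in X:u(\xi)=0\text{ for all }u\in\A_0\},\qquad \Delta:=Z\setminus(I\cup\{o\}).
\]
Thus $Z$ is compact and is the disjoint union of $\{o\}$, $J$ and $\Delta$.

\begin{lemma}\label{ideal}
{\rm(i)} If $u\in\A$ vanishes near $Z$, then $u\in\A_0$.

\noindent{\rm(ii)} For any solution, $\W_0\subseteq\F$ and $B=K$ on $\W_0$. If $u\in\F_b$ vanishes on $Z$, then $u\in\A_0$.

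\noindent{\rm(iii)} For any solution and any $i\in J_0$ there is $\xi\in\Delta$ such that $u(\xi)=u(i)$ for all $u\in\F_b$.
\end{lemma}
\begin{proof}
(i) By compactness there are $v_1,\dots,v_n\in\A_0$ such that $v:=1\wedge\sum_k|v_k|$ equals $1$ on the support of $u$. Choose finitely supported $w_l$ on $S$, with values in $[0,1]$, which are bounded in $\W_0$ and converge pointwise to $v$. Then $uw_l$ is bounded in $\W_0$ and converges pointwise to $u$.

(ii) By (2) and (3), $B=K$ on the functions with finite support in $S$. Taking closures gives the first claim. If $u\in\F_b$ vanishes on $Z$, then $\varphi_{(-\epsilon,\epsilon)}(u)\in\A_0$ by (i). These functions have energy at most $E(u)$, so they are bounded in $\W_0$, and they tend to $u$.

(iii) The set $X\setminus\{i\}$ is compact. If $\F_b$ separated each of its points from $i$, finitely many functions would do so, and \eqref{shrink} would give $\delta_i\in\F$. Hence some $\xi\neq i$ is not separated from $i$. Since $\F_b$ is separating, $\xi\notin I\cup\{o\}$. Since $\A_0\subseteq\F_b$ vanishes at $i$, one has $\xi\in Z$.
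\end{proof}

\section{Symmetric solutions on a half-line}
Let $I=\{1,2,\dots\}$, let $m$ be finite, let $c=0$, and let the only nonzero conductances be $b_{n,n+1}=b_{n+1,n}=n^2$. By the Cauchy--Schwarz inequality each $u\in\W$ has a limit $u(\infty)$, which depends continuously on $u$. Hence $\Delta=\{\infty\}$ for every choice of $J$, and $J_0=J$.

If $J=\emptyset$, the forms $D(u)+\kappa\,u(\infty)^2$ on $\W$, with $\kappa\ge0$, are solutions by Theorem \ref{forms}. The one with $\kappa=0$ is honest.

If $J=\{i\}$, the restriction of $D$ to $\{u\in\W:u(i)=u(\infty)\}$ is an honest solution. Gluing $\infty$ to $i$ removes $\delta_i$ from the domain and leaves all off-diagonal rates unchanged.

If $J$ contains two states $i$ and $j$, there is no solution. Indeed Lemma \ref{ideal}(iii) would give $u(i)=u(\infty)=u(j)$ on a dense subspace of $\ell^2$.

The last obstruction is caused by symmetry. By Williams' theorem \cite{Wil}, a matrix with $J=I$ is the derivative of a transition function provided that $\sum_{k\ne i,j}q_{ik}\wedge q_{jk}<\infty$ for $i\neq j$, and that some infinite set $A$ satisfies $\sum_{k\in A\setminus\{i\}}q_{ik}<\infty$ for all $i$. Both conditions hold here.

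\section{Existence of symmetric solutions}
Given a map $\sigma:J_0\to\Delta$, let
\[
\A_\sigma:=\{u\in\A:\ u(\sigma(i))=u(i)\text{ for all }i\in J_0\}.
\]
In Section 3 it was enough to restrict $D$ to $\A_\sigma$. In general, evaluation at $\sigma(i)$ is not continuous, and the constraint is lost in the closure. It will then be replaced by jumps, of infinite total rate, from $i$ to ideal points. The next lemma supplies possible targets for them.

\begin{lemma}\label{measure}
Let $c=0$ and let $e\in\A\setminus\A_0$ with $0\le e\le1$. There is a Radon probability measure $\nu$ on $X$, carried by the support of $e$, such that $\nu(S)=0$ and $\int|u|\,d\nu\le C\|u\|_\W$ for all $u\in\A$.
\end{lemma}
\begin{proof}
Let $H$ be the orthogonal projection of $\W$ onto $\W_0^\perp$. We claim that $u\ge0$ implies $Hu\ge0$. Write $Hu=u+\lim v_n$ with $v_n$ finitely supported in $S$. Then $(Hu)^+-u=\lim\,(v_n\vee(-u))\in\W_0$. Since $Hu$ is the element of least norm in $u+\W_0$, it equals $(Hu)^+$.

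Choose $x$ with $He(x)>0$. The functional $u\mapsto H(eu)(x)/He(x)$ is positive on the span of $\A$ and the constants, which is dense in $C(X)$. It is therefore given by a probability measure $\nu$ carried by the support of $e$. It vanishes on $\delta_s$ for $s\in S$. Finally $H(e|u|)(x)\le H|u|(x)\le m_x^{-1/2}\|u\|_\W$.
\end{proof}

\begin{theorem}\label{existence}
Let $c=0$. A solution exists if and only if $\A_\sigma$ is separating for some $\sigma:J_0\to\Delta$. If $m$ is finite, the same condition is necessary and sufficient for the existence of an honest solution.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{ideal}(iii), which gives $\sigma$ with $\F_b\subseteq\A_\sigma$. We prove sufficiency in five steps.

1. Choose $f_1,f_2,\ldots\in\A_\sigma$ which separate $I\cup\{o\}$ and include all $\delta_s$ with $s\in S$. Define on $X$ the continuous pseudometric
\[
\rho(\xi,\eta):=\sum_k2^{-k}\big(|f_k(\xi)-f_k(\eta)|\wedge1\big).
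\]
Then $\rho(i,\sigma(i))=0$ for $i\in J_0$. All balls below are $\rho$-balls in $X$. Let $\V$ be the Lipschitz algebra generated by the $f_k$; its elements are $\rho$-continuous. A {\it cutoff at $i$} is a function in $\V$ with values in $[0,1]$ which equals $1$ on a ball about $i$. The functions $1\wedge2u^{(n)}$ from \eqref{shrink} provide cutoffs supported in arbitrarily small balls.

Let $\F^0$ be the closure of $\V$ in $\W$ and let $J':=\{i\in J_0:\delta_i\in\F^0\}$. For each $i\in J'$ we define $G_i:\A\to[0,\infty]$. It depends on an integer $N_i$, which is fixed in Step 4.

2. Suppose first that a ball $U$ about $i$ contains no other point of $J$. Take cutoffs $\chi_n$ at $i$ which are supported in $U$ and in balls about $i$ with radii tending to $0$. The function $\chi_n-\delta_i$ equals $1$ at $\sigma(i)$, so it is not in $\A_0$. Let $\nu_n$ be the measure which Lemma \ref{measure} assigns to it. As $i$ is isolated, $\nu_n(\{i\})=0$. Set
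\begin{equation}\label{G1}
G_i(u):=\sum_{n\ge N_i}\int(u-u(i))^2\,d\nu_n .
\end{equation}

3. Suppose next that every ball about $i$ meets $J\setminus\{i\}$. There are cutoffs at $i$, with arbitrarily small supports, which are arbitrarily close to $\delta_i$ in $\W$. Indeed, let $\V\ni w_l\to\delta_i$ and let $\chi$ be a cutoff at $i$. Then $\chi\wedge(3w_l-1)^+\to\delta_i$, and these functions are cutoffs for large $l$.

Choose inductively cutoffs $v_n$ and states $j_n\in J\setminus\{i\}$ as follows. We require $\|v_n-\delta_i\|_\W<2^{-n}$ and $v_n(j_n)=1$. We require $v_{n+1}$ to be supported in a ball about $i$, of radius less than $\min\{1/n,\rho(i,j_n)\}$, on which $v_n=1$. Split the positive integers into infinite sets $A_1,A_2,\dots$ and put
\[
g_{ik}:=\sum_{n\in A_k}(v_n-v_{n+1})\in\F^0 .
\]
Then $0\le g_{ik}\le1$, $g_{ik}(i)=0$ and $g_{ik}(j_n)=1_{A_k}(n)$. Outside any ball about $i$ the sum is finite, so $g_{ik}$ is $\rho$-continuous at each state other than $i$. Set
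\begin{equation}\label{G2}
G_i(u):=\sum_k\ \inf_{t\in\R}\Big[(u(i)-t)^2+\sum_{n\in A_k,\,n\ge N_i}(u(j_n)-t)^2\Big].
\end{equation}
Let $\eta_{ik}\in X$ be a cluster point of $(j_n)_{n\in A_k}$. The $k$-th bracket can be finite only for $t=u(\eta_{ik})$. One has $G_i(g_{ik})=1$. Moreover $\rho(\eta_{ik},i)=0$ and $g_{ik}(\eta_{ik})=1$. So $g_{ik}$ separates $\eta_{ik}$ from $i$, and the $f_l$ separate it from all other states.

4. In both cases $G_i(\delta_i)=\infty$, and $G_i(\delta_s)=0$ for $s\in S$. Also $G_i$ is lower semicontinuous on $\A$ for $\|\cdot\|_\W$. This follows from Fatou's lemma, using Lemma \ref{measure} in \eqref{G1}, and the fact that the term $(u(i)-t)^2$ keeps $t$ bounded in \eqref{G2}. If $u$ is constant on a ball about $i$, then $G_i(u)$ is finite for every $N_i$ and is zero for large $N_i$.

Let $h$ be one of the functions $f_k$ or $g_{ik}$. For each $l\ge1$ choose an open set $O\supseteq h(I)$ with $|O|<1/l$, and form $\varphi_O(h)$. Enumerate all the functions so obtained as $\psi_1,\psi_2,\dots$. They separate the same pairs of points of $X$ as the functions $h$ do.

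Each $\psi_p$ is constant on a ball about each $i\in J'$, with at most one exception. The exception occurs when $\psi_p$ comes from $g_{ik}$ for that same $i$, and then $G_i(\psi_p)\le1$. Enumerate $J'$. For its $l$-th element $i$, take $N_i$ so large that $G_i(\psi_p)=0$ for all non-exceptional $p\le l$. Then $G:=\sum_{i\in J'}G_i$ is finite on every $\psi_p$. Hence
\[
\C:=\{u\in\F^0_b:G(u)<\infty\}
\]
is a separating Lipschitz algebra, and it contains $\delta_s$ for $s\in S$. On $\C$ one has
\[
G(u)=\int_{X\times X}(u(\xi)-u(\eta))^2\,d\mu(\xi,\eta),
\]
where $\mu$ is the sum of the measures $\nu_n$, placed on $\{i\}\times X$, from \eqref{G1}, and of unit masses at the points $(i,\eta_{ik})$ and $(j_n,\eta_{ik})$ from \eqref{G2}. In particular $G$ is Markovian on $\C$.

5. We check that $\beta_G=0$ on $\C$. Write $[x]$ for the set of points of $X$ which no $\psi_p$ separates from the state $x$. Let $(u,v)$ be an $(x,y)$-pair. Then
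\[
-G(u,v)=\int\big(u(\xi)v(\eta)+u(\eta)v(\xi)\big)\,d\mu<\infty .
\]
Apply \eqref{shrink} to $u$ at $x$ and to $v$ at $y$. By dominated convergence it suffices to show that $\mu([x]\times[y])=0$ whenever $x\ne y$.

The points $\eta_{ik}$ lie in no set $[y]$, so the terms \eqref{G2} contribute nothing. A term \eqref{G1} contributes only if $i=x$, and then it contributes $\sum_n\nu_n([y])$. If $y\in J$, the set $[y]$ misses the ball $U$ of Step 2. If $y\in S$, then $[y]=\{y\}$. In either case $\nu_n([y])=0$.

By Lemma \ref{closure}, $D+G$ on $\C$ has a closure $(E,\F)$ which satisfies (1) and (2), with $\F\subseteq\F^0$. For $i\in J_0\setminus J'$ one has $\delta_i\notin\F^0$. For $i\in J'$, lower semicontinuity and $G_i(\delta_i)=\infty$ give $\delta_i\notin\F$. So (3) holds, and $E$ is a solution.

Finally let $m$ be finite. If $1\in\F$, then $1\in\F^0_b$ and $G(1)=0$, so $E$ is honest. If $1\notin\F$, apply Lemma \ref{darn}.
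\end{proof}

\begin{corollary}\label{count}
Let $c=0$ and let $J_0$ be finite. A solution exists if and only if $|\Delta|\ge|J_0|$. For finite $m$ it can be chosen honest.
\end{corollary}
\begin{proof}
If $\A_\sigma$ is separating, then $\sigma$ is injective. The converse holds for finite $J_0$, because functions in $\A$ take arbitrary values on finite subsets of $X\setminus\{o\}$.
\end{proof}

\section{Uniqueness criteria}
In this section $c$ is arbitrary. If $J=\emptyset$, then $(D+K,\W_0)$ is a solution, which we call minimal. We first show that any point of $\Delta$ produces another one.

\begin{lemma}\label{second}
Let $J=\emptyset$. If $\Delta\ne\emptyset$, there is a solution with $\F\ne\W_0$. If $|\Delta|\ge2$, it can be chosen so that $1\notin\F$.
\end{lemma}
\begin{proof}
Take $\xi\in\Delta$ and $f\in\A$ with $0\le f\le1$ and $f(\xi)=1$. If $\Delta$ has a second point $\eta$, let $f$ vanish near $\eta$.

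There is a normal contraction $\varphi$ with $\varphi(1)>0$ such that $w:=\varphi(f)$ has the following property: the union $R\subseteq I$ of those level sets of $w$ which have finite $c$-measure satisfies $c(R)<\infty$. Indeed, if $c(\{a<f<a'\})<\infty$ for some $0\le a<a'\le1$, take $\varphi(t)=(t-a)^+\wedge(a'-a)$. Otherwise take $\varphi=\varphi_O$ with $O\supseteq f(I)$ and $|O|<1$; then every nonempty level set has infinite measure.

Let $A$ range over the level sets of $w$ with $c(A)=\infty$, and put
\[
G(u):=\sum_{i\in R}c_iu(i)^2+\sum_A\ \inf_{t\in\R}\sum_{i\in A}c_i(u(i)-t)^2 .
\]
For each $A$ at most one $t$ gives a finite sum, and this $t$ is linear in $u$. So $G$ is a Markovian form on the set where it is finite. It equals $K$ on finitely supported functions, and $G(w)<\infty$. As in \eqref{G2}, it is lower semicontinuous under pointwise convergence. Hence $D+G$ is closed on $\{u\in\W:G(u)<\infty\}$.

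Let $\C$ consist of the bounded $u$ in this domain for which the set $\{w=0,\ u\ne0\}$ is finite. Let $\F$ be the closure of $\C$. By Lemma \ref{closure} and Theorem \ref{forms}, $(D+G,\F)$ is a solution. It contains $w$, and $w\notin\W_0$ because $w(\xi)\neq0$.

Suppose that $\eta$ exists and that $1\in\F$. Take $u_n\in\C$ with values in $[0,1]$, bounded in $\F$ and tending to $1$ pointwise. Take $g\in\A$ with $0\le g\le1$, $g(\eta)=1$ and $gf=0$. The functions $gu_n$ are finitely supported and bounded in $\W$, and
\[
K(gu_n)\le\sum_{w(i)=0}c_iu_n(i)^2\le G(u_n).
\]
Hence $g\in\A_0$, which contradicts $g(\eta)=1$.
\end{proof}

\begin{theorem}\label{unique}
The following conditions are equivalent:
\begin{enumerate}
\item[(a)] there is exactly one solution;
\item[(b)] $J=\emptyset$ and $\Delta=\emptyset$;
\item[(c)] $J=\emptyset$, the equation $Qh=h$ has no nonzero solution $h\in\W$ with $K(h)<\infty$, and $c(\{|u|\ge1\})<\infty$ for every $u\in\W$.
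\end{enumerate}
\end{theorem}
\begin{proof}
If $E$ is a solution and $j\in J$, then $E(u)+\kappa\,u(j)^2$ is a solution for every $\kappa\ge0$, by Theorem \ref{forms}. Together with Lemma \ref{second}, this shows that (a) implies (b). Under (b) one has $Z=\{o\}$. Lemma \ref{ideal}(ii) then gives $\F_b=\A_0$ for every solution, so every solution is the minimal one.

Let now $J=\emptyset$. The form $D+K$ on $\W_K:=\{u\in\W:K(u)<\infty\}$ is a solution. A function $h\in\W_K$ is orthogonal in $\W_K$ to all $\delta_i$ exactly when $Qh=h$. So the second condition in (c) says that $\W_K=\W_0$, and this follows from (a). If (b) holds and $u\in\W$, then $1\wedge(2|u|-1)^+\in\A_0$ by Lemma \ref{ideal}(i), and this gives the third condition.

Conversely assume (c), and let $\xi\in X\setminus\{o\}$. Take $u\in\A$ with $u(\xi)=2$. Then $(|u|-1)^+$ belongs to $\W_K=\W_0$ and does not vanish at $\xi$. Hence $\Delta=\emptyset$.
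\end{proof}

\begin{remark}
The second condition in (c) is the known one for uniqueness among solutions of the backward equations (\cite{Chen}, \cite{HKLW}). The third excludes jumps from the states to the boundary. For finite $m$ it reduces to $\sum_ic_i<\infty$. If $\inf_im_i>0$, then $X=I\cup\{o\}$, so a matrix without instantaneous states has exactly one symmetric solution, whatever $c$ is.
\end{remark}

For honest solutions we need a rigidity statement. It says that nothing can be added to $D$ once the whole boundary has been glued to states.

\begin{lemma}\label{rigid}
Let $m$ be finite, $c=0$ and $|\Delta|=|J_0|\le1$. Let $\sigma$ be the unique map $J_0\to\Delta$. Then every honest solution has $\F_b=\A_\sigma$ and $E=D$.
\end{lemma}
\begin{proof}
By Lemma \ref{ideal}(iii), $\F_b\subseteq\A_\sigma$. The set $Y:=J\cup\Delta$ is compact and countable. Call $C\subseteq Y$ {\it admissible} if some $e_C\in\F_b$, with values in $[0,1]$, equals $1$ near $C$ and $0$ near $Y\setminus C$. The admissible sets form an algebra of clopen subsets of $Y$. They include $Y\cap\{u>t\}$ whenever $u\in\F_b$ and $t\notin u(Y)$. By compactness, they therefore include every clopen set which does not separate $i\in J_0$ from $\sigma(i)$.

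By Lemma \ref{ideal}, $e_C$ is unique modulo $\A_0$, and $B$ vanishes on $\A_0$. For disjoint admissible sets $C,C'$ the number $\gamma(C,C'):=-B(e_C,e_{C'})$ is thus well defined and additive in each argument. It is nonnegative, since $e_C$ and $e_{C'}$ can be replaced by $(e_C-e_{C'})^\pm$.

We claim that $\gamma(C,C')=0$. Fix $\epsilon>0$ and enumerate the points $(x_n,y_n)$ of $C\times C'$. On $\F_b$, evaluation at $x_n$ and at $y_n$ is evaluation at two distinct states. Since $\beta_B=0$, there is a pair $(u,v)$ for these states with $-B(u,v)<\epsilon2^{-n}$. Choose admissible sets with
\[
x_n\in C_n\subseteq C\cap\{u>1/2\},\qquad y_n\in C_n'\subseteq C'\cap\{v>1/2\}.
\]
Using $e_{C_n}\wedge2u$ and $e_{C_n'}\wedge2v$ one finds $\gamma(C_n,C_n')<4\epsilon2^{-n}$. Finitely many of the rectangles $C_n\times C_n'$ cover $C\times C'$. Passing to a common refinement gives $\gamma(C,C')\le4\epsilon$, which proves the claim. Since $B(1)=0$, it follows that $B(e_C)=\gamma(C,Y\setminus C)=0$.

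Let now $u\in\A_\sigma$, let $O\supseteq u(Y)$ be open, and put $v:=\varphi_O(u)$. Then $v$ is locally constant near $Y$. So it has finitely many level sets in $Y$, and they are admissible. Modulo $\A_0$, $v$ is a linear combination of the corresponding functions $e_C$. Hence $v\in\F$ and $E(v)=D(v)\le D(u)$. Letting $|O|\to0$ gives $u\in\F$ and $E(u)\le D(u)$. The reverse inequality is part of Theorem \ref{forms}.
\end{proof}

\begin{theorem}\label{honest}
Let $m$ be finite. There is exactly one honest solution if and only if one of the following conditions holds:
\begin{enumerate}
\item[(a)] $J=\emptyset$ and $|\Delta|=1$;
\item[(b)] $c=0$ and $|\Delta|=|J_0|\le1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (b), existence is Corollary \ref{count} and uniqueness is Lemma \ref{rigid}. Under (a), let $\Delta=\{\xi\}$. Then $1\notin\W_0$, and Lemma \ref{darn} gives an honest solution on $\W_0+\R$. For any honest solution and any $u\in\F_b$, the function $u-u(\xi)$ lies in $\A_0$ by Lemma \ref{ideal}(ii). So this solution is the only one.

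Conversely, let $(E,\F)$ be the only honest solution. Suppose first that $J=\emptyset$. If $\Delta=\emptyset$, then $E$ is minimal by Theorem \ref{unique}, and $K(1)=0$ gives (b). If $|\Delta|\ge2$, apply Lemma \ref{darn} to the minimal solution and to the solution of Lemma \ref{second}. This gives two honest solutions with different domains, which is excluded. The remaining case is (a).

Suppose now that $J\ne\emptyset$ and fix $j\in J$. We prove (b) in three steps.

1. Assume that $c_s>0$ for some $s\in S$. The functional $L(v):=-B(\delta_s,v-v(s)\delta_s)$ is positive and bounded on $\F$. It satisfies $L(1)=c_s$, and $L(\delta_i)=0$ for $i\in S$. Since $\beta_B=0$, for each state $y$
\begin{equation}\label{diffuse}
\inf\{L(v):v\in\F,\ 0\le v\le1,\ v(y)=1\}=0 .
\end{equation}
Put $G(u):=L\big((u-u(j))^2\big)$ on $\F_b$. This form is Markovian. It is the supremum, over $v\in\F_b$, of the functionals $u\mapsto L\big(2v(u-u(j))-v^2\big)$. These are continuous in the norm of $\F$, because $|L(vu)|\le\|v\|_\infty L(|u|)$. So $G$ is lower semicontinuous.

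For a pair one has $-G(u,v)=u(j)L(v)+v(j)L(u)$, so \eqref{diffuse} gives $\beta_G=0$. Moreover $G(1)=0$, and $G(\delta_i)=0$ for $i\in S$. By Lemma \ref{closure} and Theorem \ref{forms}, the closure of $E+G$ is an honest solution. By \eqref{diffuse} there is $v\in\F_b$ with $v(j)=1$ and $L(1-v)>0$. Then $G(v)>0$ by the Cauchy--Schwarz inequality, so the new solution differs from $E$. Hence $c=0$.

2. Assume that $J_0$ contains two states $i,i'$, and let $\tau$ transpose them. Since
\[
u\circ\tau-u=(u(i')-u(i))(\delta_i-\delta_{i'}),
\]
composition with $\tau$ is an isomorphism of $\W$. So $D(u)+B(u\circ\tau)$ is closed on $\{u:u\circ\tau\in\F\}$. By Theorem \ref{forms} it is an honest solution. Its domain is not $\F$, for otherwise $\F$ would contain $\delta_i-\delta_{i'}$ and hence $\delta_i$. Therefore $|J_0|\le1$.

3. By Corollary \ref{count}, $|\Delta|\ge|J_0|$. Assume that the inequality is strict. Add to $I$ an instantaneous state $*$ of mass $1$, with $b_{*i}=0$ for all $i$. This leaves $\Delta$ unchanged and adds one point to $J_0$. By Corollary \ref{count} the enlarged matrix has a solution $(E^*,\F^*)$.

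Restrict $E^*$ to $\F':=\{u\in\F^*:u(*)=0\}$. Every pair for two states of $I$ dominates a pair in $\F'$, so $(E^*,\F')$ is a solution for $Q$. One has $1_I\notin\F'$. Indeed, otherwise $\delta_*=(u\wedge1-1_I)^+$ would lie in $\F^*$, where $u\in\F^*$ has $u(*)=1$. Now apply Lemma \ref{darn} to the solutions $E^*(u)+\kappa\,u(j)^2$ on $\F'$, for $\kappa\ge0$. This gives infinitely many honest solutions. Hence $|\Delta|=|J_0|$.
\end{proof}

\begin{example}
Let $I=\{0,1,2,\dots\}$, let $m$ be finite, $J=\{0\}$ and $c=0$. Let the only nonzero conductances be $b_{0n}=b_{n0}=1$, $n\ge1$. This is Kolmogorov's example \cite{Kol} with one instantaneous state. Every $u\in\W$ satisfies $u(n)\to u(0)$, so $\Delta=J_0=\emptyset$. There is exactly one honest symmetric solution, namely $(D,\W)$, and there are infinitely many dishonest ones.
\end{example}

\begin{example}
Let $I=\mathbb Z^d$, with unit conductances between nearest neighbours. Let $m$ be finite, let $c=0$, and let $J=J_0$ be any set of sites.

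If $d\ge3$, the Sobolev inequality shows that each $u\in\W$ has a limit at infinity, which depends continuously on $u$. So $|\Delta|=1$. A solution exists if and only if $|J|\le1$, and then the honest solution is unique.

If $d\le2$, a solution exists if and only if $J$ is empty or infinite. By recurrence there are finitely supported functions with values in $[0,1]$ which equal $1$ on a given finite set and have arbitrarily small energy. For finite $J$ this gives $1_S\in\A_0$, so $\Delta=\emptyset$ and Corollary \ref{count} applies.

For infinite $J$, let the sequence $(i_n)$ visit each point of $J$ infinitely often. Choose such functions $v_l\uparrow1$, with $D(v_l)<4^{-l}$ and $v_{l+1}=1$ on the support of $v_l$, together with points $j_n\in J$, so that
\[
v_{2n}(i_n)=1,\qquad v_{2n}(j_n)=0,\qquad v_{2n+1}(j_n)=1 .
\]
Let $\sigma(i)\in\Delta$ be a cluster point of $\{j_n:i_n=i\}$. The functions $a_n:=v_{2n+1}-v_{2n}$ have disjoint supports, and $a_l(i_n)=0$ for $l\ge n$. Given a finitely supported $f$ and a large $N$, the relation $u=f+\sum_{n\ge N}u(i_n)a_n$ therefore defines $u$ recursively. One has $\|u\|_\infty\le\|f\|_\infty$ and $u(j_n)=u(i_n)$ for $n\ge N$, so $u\in\A_\sigma$. Since $u=f$ on $\{v_{2N}=1\}$, the algebra $\A_\sigma$ is separating, and Theorem \ref{existence} applies.
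\end{example}

\end{document}
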